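\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Hi}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\tX}{\tilde X}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Noncommutative spectral geometry of\\ singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
In the framework of Connes and Moscovici \cite{CM}, a space is encoded by a spectral triple $(\A,\Hi,D)$, and its dimension is the set ${\rm Sd}$ of poles of a family of zeta functions (Section~\ref{main} recalls the definitions). Kordyukov \cite{K} proved that transversally elliptic operators on a regular foliation give spectral triples for which all these poles are simple. He pointed out that for Lie group actions, which he had studied in \cite{K0}, singular orbits might produce multiple poles.

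We show that this never happens for isometric actions, and we extend both main theorems of \cite{K} to foliations with leaves of varying dimension. A singular foliation is here a finitely generated involutive module $\F$ of vector fields \cite{AS}, and the word Riemannian has the meaning given to it by Nahari and Strobl \cite{NS} (Definition~\ref{riem}). Regular Riemannian foliations and isometric actions of arbitrary Lie groups are special cases.

\begin{theorem}\label{triple}
Let $\F$ be a singular Riemannian foliation of a closed connected manifold $M$, and let $q\ge1$ be the least codimension of a leaf. Suppose that:
\begin{enumerate}
\item $\Hi=L^2(M,E)$ for a Hermitian vector bundle $E$;
\item $\A$ is the smooth convolution algebra of $\F$ acting in $\Hi$, possibly extended by a group of isometries preserving $\F$ (Definition~\ref{algebra});
\item $D$ is a formally self-adjoint transversally elliptic operator of order one whose transversal principal symbol is holonomy invariant (Definition~\ref{transv}).
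\end{enumerate}
Then $D$ is essentially self-adjoint and $(\A,\Hi,D)$ is a spectral triple. For every $a\in\A$, the $k$-th singular value of $a(D-i)^{-1}$ is $O(k^{-1/q})$.
\end{theorem}

\begin{example}
Every singular Riemannian foliation carries such a triple, with $E=\Lambda^*T^*M$ and $D=d+d^*$. All the triples of \cite{K} are of this kind. So are the triples over $C_c^\infty(G\times M)$ given by an invariant transversally elliptic operator for an isometric action of a Lie group $G$. Section~\ref{examples} has the details.
\end{example}

Our main result determines the nature of the dimension spectrum.

\begin{theorem}\label{dim}
In the situation of Theorem~\ref{triple}, assume that the transversal principal symbol of $D^2$ is scalar. Then the triple is regular, its dimension spectrum is discrete and simple, and
$$q\in{\rm Sd}\subset\{q,q-1,q-2,\dots\}.$$
\end{theorem}

For a regular foliation this asks only that the symbol of $D^2$ be scalar on the conormal bundle. Negative integers cannot be excluded even in that case, so $\mathbb N$ should be read as $\mathbb Z$ in \cite[Theorem 2]{K}; see Section~\ref{remarks}.

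Benameur and Heitsch \cite{BeH} developed semifinite versions of the triples of \cite{K} for regular foliations. In the singular case, the closest result we know is due to Hu \cite{Hu}. For a compact group $G$ he obtained summability with exponent $\dim M$, a dimension spectrum contained in $\mathbb Q$, and poles of order at most $\dim M+\dim G$. Theorems~\ref{triple} and~\ref{dim} replace these by $\dim M/G$, by $\mathbb Z$, and by $1$.

Multiple poles of zeta functions correspond to logarithms in heat expansions, and our method also settles an older question about the latter.

\begin{theorem}\label{heat}
Let a compact Lie group $G$ act isometrically on a closed connected manifold $M$ and on a Hermitian bundle $E$. Put $q=\dim M/G$, and let $\Pi$ be the projection onto an isotypic component of $L^2(M,E)$. If $L$ is a self-adjoint elliptic differential operator of order $\mu>0$ with positive principal symbol, then
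$$\tr(\Pi e^{-tL})\sim\sum_{j\ge0}c_j\,t^{(j-q)/\mu},\qquad t\to0+.$$
\end{theorem}

Br\"uning and Heintze \cite{BH} established an expansion in which powers of $\log t$ are allowed. These terms were known to vanish when all orbits have the same dimension or $G$ is connected of rank one \cite{BH}, and in constant curvature and on certain warped products \cite{BS}. Richardson conjectured that they always vanish \cite[Conjecture 2.5, first part]{R}, and the question is still left open in \cite{BR}. Theorem~\ref{heat} proves this conjecture. By \cite[Proposition 2.1]{R}, it also removes the logarithms from the basic heat trace of a Riemannian foliation in \cite[Theorem 2.3]{R}.

The traces in question are oscillatory integrals with a singular critical set. In \cite{BH,Hu,Ra} such integrals are studied by resolving the singularities, which leaves room for logarithms. We use instead Weyl's integration formula, as is customary in nonabelian localization \cite{JK}, and arrive at a bilinear phase on a polyhedral cone. For circle actions, a complete expansion of the corresponding integrals was obtained by K\"uster and Ramacher \cite{KR}. The second ingredient is a linear normal form for singular Riemannian foliations. The operator calculus is modelled on \cite{K} and \cite{Hu}.

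Molino's notion of a singular Riemannian foliation \cite{Mo} is weaker than ours, since it constrains only the leaves. We prove in Section~\ref{remarks} that the construction breaks down in that generality, for some leaf decompositions whatever module is used to generate them.

\medskip\noindent Contents:

\smallskip
1. Transversal pseudodifferential calculus

\quad 1.1. Preliminaries

\quad 1.2. Normal charts

\quad 1.3. Classes $\Psi^{m,-\infty}(M,\F,E)$

\quad 1.4. Singular values

\quad 1.5. Oscillatory integrals

\quad 1.6. Traces and residues

2. Transversally elliptic operators

\quad 2.1. Definition and basic properties

\quad 2.2. Complex powers and the zeta function

3. Spectral triples of singular Riemannian foliations

\quad 3.1. Proof of the main theorems

\quad 3.2. Geometric examples

\quad 3.3. Concluding remarks

\section{Transversal pseudodifferential calculus}
\subsection{Preliminaries}
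Let $M$ be a closed connected Riemannian manifold of dimension $n$ and $E$ a Hermitian bundle. The space $L^2(M,E)$ may be formed with any smooth positive density. We write $H^s$ for the Sobolev spaces, $\Psi^m$ for the classical pseudodifferential operators of order $m$ in $E$, and $\sigma(P)$ for the principal symbol. The operator trace is $\tr$ and the matrix trace is $\Tr$.

Let $\F$ be a $C^\infty(M)$-module of vector fields, closed under brackets and generated by $X_1,\dots,X_N$. Let $\kappa$ be the largest dimension of a leaf; we assume $q=n-\kappa\ge1$. Put $J_X(x,\xi)=\xi(X(x))$ and $J_i=J_{X_i}$, and let $N^*\F\subset T^*M$ be the common zero set of the $J_i$. The Poisson bracket is normalized by $\{J_X,J_Y\}=J_{[X,Y]}$.

\begin{definition}[\cite{NS}]\label{riem}
$\F$ is {\bf Riemannian} if there are one-forms $\omega_{ij}$ such that
\begin{equation}\label{srf}
\{\tfrac12|\xi|^2,J_i\}=\sum_j\langle\omega_{ij},\xi\rangle J_j .
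\end{equation}
\end{definition}

A lift of a vector field $X$ is an operator $\tX$ in $C^\infty(M,E)$ satisfying $\tX(fs)=(Xf)s+f\tX s$. Two lifts of $X$ differ by an endomorphism. We fix lifts $\tX_i$ of the $X_i$ which preserve the Hermitian metric. We also fix a group $\mathcal G$, possibly trivial, of unitary automorphisms of $E$ covering isometries of $M$ which preserve $\F$.

Let $B\subset\R^N$ be a ball centred at $0$. A {\bf word} is a family of operators
$$U(u)=\gamma_0e^{u_1\cdot\tX}\gamma_1\cdots e^{u_l\cdot\tX}\gamma_l,\qquad u=(u_1,\dots,u_l)\in B^l,$$
with $l\ge1$ and fixed $\gamma_0,\dots,\gamma_l\in\mathcal G$. It acts by
$$(U(u)s)(x)=T(u,x)\,s(\phi_u(x)),$$
where $\phi_u$ is a diffeomorphism and $T(u,x)$ is unitary. We denote by $\partial_1,\dots,\partial_N$ the derivatives with respect to the components of the last variable $u_l$.

\begin{lemma}\label{words}
If $B$ is small enough, every word has the following properties.
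\begin{enumerate}
\item Each of $U^{-1}\tX_iU$, $U\tX_iU^{-1}$, $U^{-1}\partial_iU$ has the form $b_0+\sum_jb_j\tX_j$.
\item $U\tX_i$ has the form $Ub_0+\sum_j(\partial_jU)b_j$.
\end{enumerate}
Here $b_0$ is an endomorphism and $b_1,\dots,b_N$ are functions, all smooth in $(u,x)$.
\end{lemma}

\begin{proof}
Let $Z=u\cdot X$ with $u\in\R^N$. By involutivity, the fields $e^{-sZ}X_ie^{sZ}$ solve at each point a linear system of differential equations in $s$. So they equal $\sum_jm_{ij}(s,u,x)X_j$, where the matrix $m$ is smooth and is the identity at $u=0$. By Duhamel's formula, $e^{-Z}\partial_ie^Z=\sum_j(\int_0^1m_{ij}\,ds)X_j$. Choose $B$ so that $\int_0^1m\,ds$ is invertible on $B\times M$. The lemma follows, since $\mathcal G$ preserves $\F$ and passing to lifts only adds endomorphisms.
\end{proof}

We fix such a ball $B$.

\begin{definition}\label{algebra}
$\A$ is the linear span of the operators $\int U(u)k(u)\,du$, where $U$ is a word and $k\in C_c^\infty(B^l\times M)$ acts by multiplication.
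\end{definition}

Products and inverses of words are words, up to reparametrization, and $U^*$ is $U^{-1}$ times a smooth function. So $\A$ is an involutive algebra. For trivial $E$ and $\mathcal G$, it consists of the integral operators attached to the path holonomy bi-submersions of \cite{AS}.

\subsection{Normal charts}
Let $t\mapsto x(t)$, $t\in\R^p$, parametrize a small open piece of a leaf, and let $e_j(t)$ be an orthonormal frame of its normal bundle. The map $(t,v)\mapsto\exp_{x(t)}\sum v_je_j(t)$ defines Fermi coordinates, with $v$ in a ball of the Euclidean space $V=\R^{n-p}$. We call them a {\bf normal chart} if $\F$ is generated in them by
$$\partial_{t_1},\dots,\partial_{t_p}\quad\text{and}\quad Zv\cdot\partial_v,\ \ Z\in\g,$$
for some Lie subalgebra $\g\subset\mathfrak{so}(V)$.

\begin{proposition}\label{normal}
Every point of a singular Riemannian foliation is the centre of a normal chart.
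\end{proposition}

\begin{proof}
Take Fermi coordinates at the point and put $f=|v|^2/2$. By the Gauss lemma, $\nabla f$ is the Euler field $\mathcal E=v\cdot\partial_v$. By (\ref{srf}), the functions $J_i$ satisfy a linear homogeneous system along the geodesic flow. Hence a geodesic which starts orthogonally to a leaf remains orthogonal to all $X_i$ (this step is in \cite{NS}). Therefore $X_if=0$. Since $J_{\mathcal E}=\{\frac12|\xi|^2,f\}$, the Jacobi identity gives
$$\{J_{\mathcal E},J_i\}=\{\{\tfrac12|\xi|^2,J_i\},f\}=\sum_j\langle\omega_{ij},df\rangle J_j.$$
Thus $[\mathcal E,X_i]=\sum_ja_{ij}X_j$, where the matrix $a$ vanishes at $v=0$.

It follows that $a(t,sv)/s$ is smooth. Solve $\beta'(s)=-\beta(s)a(t,sv)/s$ with $\beta(0)=I$, and put $b(t,v)=\beta(1)$. Then $b$ is smooth and invertible, and $\mathcal Eb=-ba$. The new generators $\sum_jb_{ij}X_j$ commute with $\mathcal E$. Being smooth at $v=0$, they have the form $\alpha_i(t)\cdot\partial_t+Z_i(t)v\cdot\partial_v$. They annihilate $f$, so $Z_i(t)$ is skew-symmetric.

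It remains to remove the dependence on $t$, as in the splitting theorem of \cite{AS}. If $p>0$, some combination of the generators with coefficients depending on $t$ projects to $\partial_{t_1}$. Its flow is orthogonal on the fibres, so after a change of orthonormal frame it equals $\partial_{t_1}$. Subtracting multiples of it, we may assume that the other generators $Y_i$ have no $\partial_{t_1}$ component. By involutivity they satisfy a linear system $\partial_{t_1}Y_i=\sum_jb'_{ij}Y_j$. So they can be replaced by their restrictions to $t_1=0$, extended independently of $t_1$. Repeat this for $t_2,\dots,t_p$. We are left with an involutive module on $V$ generated by skew-symmetric linear fields. Taking linear parts shows that their span is a Lie algebra.
\end{proof}

From now on $\F$ is Riemannian, unless stated otherwise.

\begin{lemma}\label{local}
Let $U$ be a word, and suppose that $\phi_{u^0}(x_0)=x_0$. In a normal chart centred at $x_0$, and for $(u,t,v)$ near $(u^0,0,0)$,
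$$\phi_u(t,v)=(t+\tau,\ g_0e^Yv).$$
Here $g_0\in O(V)$ normalizes $\g$, and $(\tau,Y)\in\R^p\times\g$ is a smooth function of $(u,t,v)$ which vanishes at $(u^0,0,0)$ and is a submersion in $u$.
\end{lemma}

\begin{proof}
Consider germs, at points with $v=0$, of maps between normal charts, possibly depending on parameters. Call such a germ admissible if its second component is $ge^Yv$, where $g$ is a constant isometry with $g\g g^{-1}=\g'$ and $Y$ is a smooth $\g$-valued function vanishing at the base point. Composites of admissible germs are admissible.

A change of normal chart along a leaf, or an isometry preserving $\F$, has the form $(t,v)\mapsto(t'(t),c(t)v)$ with $c(t)$ orthogonal. Transporting the generators and taking linear parts, we see that $c\g c^{-1}=\g'$ and that $c^{-1}dc$ has values in $\g$. So these maps are admissible.

In a normal chart, the field $u_i\cdot X$ is $\alpha\cdot\partial_t+Zv\cdot\partial_v$, where $\alpha$ and $Z\in\g$ are smooth functions of $(u_i,t,v)$. Its flow sends $v$ to $g(s)v$, where $g'=Zg$ along the trajectory and $g(0)=1$. This equation is solved in the connected Lie subgroup with algebra $\g$, so the flow is admissible. Cutting the trajectories into pieces contained in normal charts, we conclude that $\phi_u$ is admissible.

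By Lemma~\ref{words}, $\partial_j\phi_u=X_j'\circ\phi_u$ at $u=u^0$, where the fields $X'_j=\alpha_j\cdot\partial_t+Z_jv\cdot\partial_v$ generate $\F$. Hence the pairs $(\alpha_j(x_0),Z_j(x_0))$ span $\R^p\times\g$. At the base point, $\partial_j\tau=\alpha_j(x_0)$ and $\partial_jY=g_0^{-1}Z_j(x_0)g_0$. This proves the last assertion.
\end{proof}

\subsection{Classes $\Psi^{m,-\infty}(M,\F,E)$}
\begin{definition}
For $m\in\R$, the class $\Psi^{m,-\infty}(M,\F,E)$, abbreviated $\Psi^m_\F$, is spanned by the smoothing operators and the operators
\begin{equation}\label{elem}
K=\int U(u)P(u)\,du,
\end{equation}
where $U$ is a word and $P$ is a smooth compactly supported family in $\Psi^m$.
\end{definition}

\begin{proposition}\label{calculus}
\begin{enumerate}
\item $\Psi^m_\F$ is closed under adjoints, and its elements map $H^s$ to $H^{s-m}$. Their products, in either order, with elements of $\Psi^{m'}$ or $\Psi_\F^{m'}$ lie in $\Psi_\F^{m+m'}$.
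\item If $P$ and $P'$ are smooth families of orders $m$ and $m'$, one of them compactly supported, then $\int UP\tX_iP'\,du\in\Psi_\F^{m+m'}$. In particular, $\Psi^m_\F$ is stable under multiplication by $\tX_i$ on either side.
\item If $K\in\Psi^m_\F$ and the microsupport of $Q\in\Psi^{m'}$ is disjoint from $N^*\F$, then $KQ$ is smoothing.
\end{enumerate}
\end{proposition}

\begin{proof}
Conjugation by a word preserves smooth families in $\Psi^m$, which gives (1). Commutation with $\tX_i$ preserves the order, so for (2) it is enough to consider $\int U\tX_iP\,du$. By Lemma~\ref{words} and integration by parts, this equals $\int U(b_0P-\sum_j\partial_j(b_jP))\,du$.

The operator $\sum\tX_i^2$ is elliptic outside $N^*\F$. So in (3) we can write, for any $k$, $Q=(\sum\tX_i^2)^kQ_k$ modulo smoothing operators, with $Q_k\in\Psi^{m'-2k}$. Then $KQ\in\Psi_\F^{m+m'-2k}$ by (2).
\end{proof}

\subsection{Singular values}
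Let $\nu(x)$ be the product of the $\kappa$ largest singular values of the map $\R^N\to T_xM$, $u\mapsto u\cdot X(x)$. It vanishes on the singular leaves.

\begin{lemma}\label{volume}
The function $1/\nu$ is integrable on $M$. Moreover, for $\phi_u=\exp(u\cdot X)$ and a small ball $B'\subset B$ centred at $0$,
\begin{equation}\label{vol}
{\rm vol}\{u\in B':d(\phi_u(x),y)\le r\}\le Cr^\kappa/\nu(x),\qquad x,y\in M,\ r>0.
\end{equation}
\end{lemma}

\begin{proof}
In a normal chart, the maximal leaf dimension is attained on an open dense set. Since $M$ is connected, it is $\kappa$ in every chart. A change of generators changes $\nu$ by a locally bounded factor. So $\nu(t,v)$ is comparable with the product $\nu_\g(v)$ of the $\kappa-p$ largest singular values of the map $\g\to V$, $Z\mapsto Zv$.

We prove integrability near the centre of the chart by descending induction on $p$. If $\g=0$, in particular if $p=\kappa$, there is nothing to prove. Otherwise let $V'\neq0$ be the orthogonal complement of the vectors fixed by $\g$. The function $\nu_\g$ depends only on the component $v'\in V'$ and is homogeneous of degree $\kappa-p$. Orbits lie in spheres of $V'$, so $\kappa-p\le\dim V'-1$. Points with $v'\ne0$ lie on leaves of dimension greater than $p$. By induction and homogeneity, $1/\nu_\g$ is integrable on the unit sphere of $V'$. Polar coordinates now give integrability on the unit ball.

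By compactness, it suffices to prove (\ref{vol}) for $x$ near a given point $x_0$. Apply Lemma~\ref{local} with $u^0=0$. Suppose that $(\tau_1,Y_1)$ and $(\tau,Y)$ come from two elements of the set in (\ref{vol}), and write $e^Y=e^{Y_1}e^Z$. Then $|\tau-\tau_1|\le Cr$ and $|Zv|\le2|e^Zv-v|\le Cr$. The set of such $(\tau,Z)$ with $|Z|\le1$ has volume at most $Cr^pr^{\kappa-p}/\nu_\g(v)$. Since $u\mapsto(\tau,Y)$ is a submersion, (\ref{vol}) follows.
\end{proof}

\begin{proposition}\label{summable}
If $K\in\Psi_\F^{-s}$ with $s>0$, then its singular values satisfy $s_k(K)=O(k^{-s/q})$. In particular, $K$ is of trace class when $s>q$.
\end{proposition}

\begin{proof}
Let $\Delta=\nabla^*\nabla$ for a Hermitian connection on $E$, and let $A_0=(1+\Delta)^{1/2}$. Consider first $R=\int_{B'}e^{u\cdot\tX}b(u)\,du$, where $b$ is a bounded continuous family of endomorphisms. By the Gaussian bound for the heat kernel, the kernel of $Re^{-h^2\Delta}$, $0<h\le1$, is dominated by
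$$F(x,y)=Ch^{-n}\int_{B'}e^{-c\,d(\phi_u(x),y)^2/h^2}\,du.$$
We have $\int F(x,y)\,dy\le C$, and $F(x,y)\le Ch^{-q}/\nu(x)$ by (\ref{vol}). Lemma~\ref{volume} therefore gives the Hilbert--Schmidt estimate $\|Re^{-h^2\Delta}\|_2^2\le Ch^{-q}$.

Let $\Pi_\lambda$ be the spectral projection of $A_0$ for $[1,\lambda]$, and let $0<s<q/2$. A dyadic summation gives $\|RA_0^{-s}\Pi_\lambda\|_2\le C\lambda^{q/2-s}$. Also $\|RA_0^{-s}(1-\Pi_\lambda)\|\le C\lambda^{-s}$. Taking $\lambda=k^{1/q}$, we obtain
\begin{equation}\label{small}
s_k(RA_0^{-s})=O(k^{-s/q}),\qquad0<s<q/2.
\end{equation}

The delta function at $0\in\R^N$ is a finite sum of derivatives of continuous functions supported in $B'$. Apply it to $e^{u\cdot\tX}$ and use Lemma~\ref{words}(1). This gives a finite sum $1=\sum_\beta R_\beta\tX^\beta$, where the $R_\beta$ are as above and the $\tX^\beta$ are monomials in the $\tX_i$. For $K\in\Psi_\F^{-s}$, choose an integer $l$ such that $s'=s/l<q/2$. Then
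$$K=\sum_\beta(R_\beta A_0^{-s'})(A_0^{s'}\tX^\beta K),$$
and the second factors lie in $\Psi_\F^{-s+s'}$. After $l$ such steps, $K$ is a finite sum of products of $l$ operators of type (\ref{small}) and a bounded operator. The inequality $s_{j+k-1}(ST)\le s_j(S)s_k(T)$ completes the proof.
\end{proof}

\subsection{Oscillatory integrals}
The absence of multiple poles comes from the next two statements.

\begin{lemma}\label{cone}
Let $\ell:\R^k\to\R^d$ be linear and let $b\in C_c^\infty(\R^d\times\R^k)$. Then
$$h\mapsto\int_{\R^k_+}\int_{\R^d}e^{i\langle y,\ell s\rangle/h}\,b(y,s)\,dy\,ds$$
extends to a smooth function on $[0,1]$.
\end{lemma}

\begin{proof}
The inner integral is $\hat b(\ell s/h,s)$, where $\hat b$ is a Schwartz function with compact support in its second argument. Cut $\R_+^k$ into polyhedral cones on which no component of $\ell s$ changes sign, and subdivide these into simplicial cones. On each simplicial cone the norm $|\ell s|_1=\sum_i|(\ell s)_i|$ is a linear function of $s$.

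Fix one such cone. Let $w_1,\dots,w_k$ be its generators, ordered so that $\ell w_j\ne0$ exactly when $j\le k'$. Write $s=s'+s''$, with $s'$ in the cone spanned by the first $k'$ generators and $s''$ in the cone spanned by the others. Then $\ell s''=0$, and the linearity just noted gives $|\ell s'|\ge c|s'|$. After the substitution $s'\to hs'$, the contribution of the cone is a constant times
$$h^{k'}\iint\hat b(\ell s',hs'+s'')\,ds'\,ds''.$$
Here $s''$ stays in a bounded set. Every $h$-derivative of the integrand decreases rapidly in $s'$, uniformly for $h\in[0,1]$. So this expression is smooth on $[0,1]$.
\end{proof}

\begin{proposition}\label{key}
Let $\g\subset\mathfrak{so}(V)$ be any Lie subalgebra, and let $g_0\in O(V)$ normalize $\g$. There is a neighbourhood $\Omega$ of $0$ in $\g$ such that, for every $a\in C_c^\infty(\R^p\times\R^p\times\Omega\times V\times V)$, the function
$$h\mapsto\int e^{i(\langle\tau,\theta\rangle+\langle g_0e^Yv-v,\eta\rangle)/h}\,a(\tau,\theta,Y,v,\eta)\,d\tau\,d\theta\,dY\,dv\,d\eta$$
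extends to a smooth function on $[0,1]$. This element of $C^\infty[0,1]$ depends continuously on $a$.
\end{proposition}

\begin{proof}
Continuity follows from the first assertion by the closed graph theorem, applied to amplitudes supported in a fixed compact set. We prove the first assertion by four transformations of the integral. Each produces a smooth compactly supported amplitude independent of $h$.

\emph{Step 1: passing to the centralizer.} Let $\mathfrak z\subset\g$ be the subalgebra fixed by ${\rm Ad}\,g_0$. The relation
$$g_0e^Y=e^{Y'}g_0e^Ze^{-Y'},\qquad Y'\in\mathfrak z^\perp,\ Z\in\mathfrak z,$$
defines a local diffeomorphism $(Y',Z)\mapsto Y$, because its differential at $0$ is $({\rm Ad}\,g_0^{-1}-1)Y'+Z$. Replace $(v,\eta)$ by $(e^{Y'}v,e^{Y'}\eta)$. The phase no longer depends on $Y'$, which we integrate out. This replaces $\g$ by $\mathfrak z$.

\emph{Step 2: passing to an abelian algebra.} As a subalgebra of $\mathfrak{so}(V)$, $\mathfrak z$ is the sum of its centre and the compact semisimple algebra $[\mathfrak z,\mathfrak z]$. The connected subgroup $G_1\subset SO(V)$ with algebra $[\mathfrak z,\mathfrak z]$ is compact and commutes with $g_0$. For a maximal abelian subalgebra $\mathfrak t\subset\mathfrak z$, Weyl's integration formula reads
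$$\int_{\mathfrak z}F(Z)\,dZ=\int_{\mathfrak t}\int_{G_1}F(gZg^{-1})\,dg\ w(Z)\,dZ.$$
The weight $w$ is a constant times the product of the squares of the positive roots, so it is a polynomial. Replace $(v,\eta)$ by $(gv,g\eta)$ and integrate out $g$. This replaces $\mathfrak z$ by $\mathfrak t$.

\emph{Step 3: linearizing in $Z$.} Write $V=V_0\oplus V_1$, where $V_0=\ker(g_0-1)$ and $V_1=V_0^\perp$. Both summands are $\mathfrak t$-invariant. For small $Z$, the substitution
$$\tilde v_0=\frac{e^Z-1}{Z}\,v_0,\qquad\tilde v_1=(g_0e^Z-1)v_1$$
is invertible, the fraction being understood as a power series. The phase becomes
$$\langle\tau,\theta\rangle+\langle\tilde v_1,\eta_1\rangle+\langle Z\tilde v_0,\eta_0\rangle.$$

\emph{Step 4: polar coordinates.} The space $V_0$ is an orthogonal sum of a subspace annihilated by $\mathfrak t$, whose variables we integrate out, and of planes $\mathbb C$ on which $Z$ acts by $i\beta_j(Z)$. Here the $\beta_j$ are real linear forms. Let $x_j,\xi_j\in\mathbb C$ be the components of $\tilde v_0,\eta_0$, and put $z_j^\pm=(ix_j\pm\xi_j)/2$. Then
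$$\langle Z\tilde v_0,\eta_0\rangle=\sum_j\beta_j(Z)\,(|z_j^+|^2-|z_j^-|^2).$$
We may average the amplitude over the rotations of each variable $z_j^\pm$ separately. By the theorem of Whitney and Schwarz \cite{Sch}, the average is a smooth function of the $s_j^\pm=|z_j^\pm|^2$ and of the remaining variables. Lebesgue measure in $z_j^\pm$ becomes $\pi\,ds_j^\pm$ on $\R_+$.

The phase is now bilinear in $y=(\tau,\tilde v_1,Z)$ and $s=(\theta,\eta_1,(s_j^\pm))$. Split the range of $(\theta,\eta_1)$ into orthants and apply Lemma~\ref{cone}.
\end{proof}

\subsection{Traces and residues}
A meromorphic function of $z$, possibly with values in a Fr\'echet space, will be called {\bf tame} if it is $O(e^{\varepsilon|{\rm Im}\,z|})$ as $|{\rm Im}\,z|\to\infty$, for every $\varepsilon>0$ and in every vertical strip.

\begin{proposition}\label{trace}
Let $A\in\Psi^1$ be elliptic, self-adjoint and positive definite, and let $K\in\Psi^m_\F$, $m\in\mathbb Z$.
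\begin{enumerate}
\item The function $\tr(KA^{-z})$ is holomorphic for $\re z>m+q$. It has a tame meromorphic continuation to $\mathbb C$, whose poles are simple and lie at integers.
\item If $K$ is given by (\ref{elem}) and all the $P(u)A^{-z_0}$ are differential operators, then $z_0$ is not a pole.
\end{enumerate}
\end{proposition}

\begin{proof}
Holomorphy for $\re z>m+q$ follows from Proposition~\ref{summable}. Smoothing operators contribute tame entire functions, so let $K$ be given by (\ref{elem}). Let $Q_{u,z}(x',x)$ be the kernel of $P(u)A^{-z}$. For large $\re z$,
\begin{equation}\label{diag}
\tr(KA^{-z})=\iint\Tr\big(T(u,x)Q_{u,z}(\phi_u(x),x)\big)\,dx\,du.
\end{equation}

We recall what Seeley's construction \cite{Se} gives. Off the diagonal, $Q_{u,z}$ is a smooth kernel, entire in $z$. Let $\chi\in C_c^\infty(\R^n)$ be radial, nonincreasing in $|\xi|$ and equal to $1$ near $0$. In a chart, and in any given right half-plane, $Q_{u,z}$ is the sum of a continuous kernel holomorphic in $z$ and of finitely many terms
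$$\int e^{i\langle x'-x,\xi\rangle}(1-\chi(\xi))\,\sigma_j(u,z;x',\xi)\,d\xi,\qquad j=0,1,\dots$$
Up to a constant, $\sigma_j$ is the homogeneous component of degree $m-z-j$ of the symbol, and it is entire in $z$. All these families are smooth in $u$. They are tame, because the contour defining $A^{-z}$ can be taken in an arbitrarily narrow sector around $\R_+$.

Insert a partition of unity in $(u,x)$ into (\ref{diag}). Pieces on which $\phi_u(x)\ne x$ give tame entire functions. The other pieces can be taken in neighbourhoods where Lemma~\ref{local} applies and $Y\in\Omega$. With $\xi=(\theta,\eta)$, the phase there is
$$\Phi=\langle\phi_u(x)-x,\xi\rangle=\langle\tau,\theta\rangle+\langle g_0e^Yv-v,\eta\rangle.$$
The map $(u,t,v)\mapsto(\tau,Y,v)$ is a submersion, and we can integrate over its fibres. So Proposition~\ref{key} shows that
$$I(\alpha;h)=\int e^{i\Phi/h}\alpha(u,x,\xi)\,du\,dx\,d\xi$$
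belongs to $C^\infty[0,1]$ and depends continuously on the compactly supported amplitude $\alpha$.

We have to continue the integrals $\int e^{i\Phi}(1-\chi)\alpha_j(z)\,du\,dx\,d\xi$. Here $\alpha_j(z)$ is $\Tr(T\sigma_j)$ times a smooth compactly supported function of $(u,x)$. Put $\rho=-\xi\cdot\partial_\xi\chi\ge0$, so that $1-\chi(\xi)=\int_0^1\rho(h\xi)\,dh/h$. By homogeneity, the integral equals
\begin{equation}\label{mellin}
\int_0^1h^{z+j-m-n}\,I(\rho\alpha_j(z);h)\,\frac{dh}h.
\end{equation}
The function $z\mapsto I(\rho\alpha_j(z);\cdot)\in C^\infty[0,1]$ is entire and tame. Taylor's formula at $h=0$ proves (1). It also shows that the residue of (\ref{mellin}) at an integer $z_0$ is the constant term in the expansion of $h^{z_0+j-m-n}I(\rho\alpha_j(z_0);h)$ in powers of $h$.

In case (2), $\alpha=\alpha_j(z_0)$ is polynomial in $\xi$, so $\chi\alpha$ is a smooth amplitude. With $d=m-z_0-j$,
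$$h^{-d-n}I(\rho\alpha;h)=-h\partial_h\int e^{i\Phi}\chi(h\xi)\,\alpha\,du\,dx\,d\xi=-h\partial_h\big(h^{-d-n}I(\chi\alpha;h)\big).$$
Since $I(\chi\alpha;\cdot)$ is smooth on $[0,1]$, the right side has no constant term.
\end{proof}

\section{Transversally elliptic operators}
\subsection{Definition and basic properties}\label{basic}
Let $\J$ be the two-sided ideal generated by $J_1,\dots,J_N$ in the graded algebra of homogeneous ${\rm End}\,E$-valued symbols on $T^*M\setminus0$.

\begin{definition}\label{transv}
The {\bf transversal principal symbol} of $P\in\Psi^m$ is the class of $\sigma(P)$ modulo $\J$. It is {\bf scalar} if it has a scalar representative. It is {\bf holonomy invariant} if the symbols of order $m$ of all $[\tX_i,P]$ and all $\gamma^{-1}P\gamma-P$, $\gamma\in\mathcal G$, belong to $\J$. The operator $P$ is {\bf transversally elliptic} if $\sigma(P)$ is invertible on $N^*\F\setminus0$.
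\end{definition}

\begin{proposition}\label{commutator}
Suppose that the transversal principal symbol of $P\in\Psi^1$ is holonomy invariant. Then $[P,\A]\subset\Psi^0_\F$. If this symbol is also scalar, then $[P,\Psi^m_\F]\subset\Psi^m_\F$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the space of operators $C_0+\sum C_j\tX_j$ with $C_0,\dots,C_N\in\Psi^0$. These are the operators of order one with principal symbol in $\J$. By Lemma~\ref{words}, conjugation by a word preserves $\mathcal T$ and yields coefficients smooth in $u$. For $Z=u\cdot\tX$ we have
$$e^{-Z}Pe^Z-P=\int_0^1e^{-sZ}[P,Z]e^{sZ}\,ds.$$
By induction on the number of factors, $U^{-1}PU-P$ lies in $\mathcal T$, with smooth coefficients, for every word $U$. If $K=\int UQ\,du$ with $Q(u)\in\Psi^m$, then
$$[P,K]=\int U(U^{-1}PU-P)Q\,du+\int U[P,Q]\,du.$$
The first term lies in $\Psi^m_\F$ by Proposition~\ref{calculus}(2). If $Q(u)$ is multiplication by a function, then $[P,Q]$ has order zero. If the transversal symbol of $P$ is scalar, write $P=P_0+P_1$, where $\sigma(P_0)$ is scalar and $P_1\in\mathcal T$. Then $[P_0,Q]$ has order $m$, and Proposition~\ref{calculus}(2) applies to $P_1Q$ and $QP_1$.
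\end{proof}

Self-adjointness is automatic. If $D\in\Psi^1$ is formally self-adjoint, then $\partial_t-iD$ is a symmetric hyperbolic system. Its solution operators form a unitary group which preserves $C^\infty(M,E)$ \cite[Chapter IV]{T}. By Chernoff's lemma \cite[Lemma 2.1]{Ch}, every power of $D$ is therefore essentially self-adjoint on $C^\infty(M,E)$. We keep the letter $D$ for the closure. In particular, $C^\infty(M,E)$ is dense in $\Hi^\infty=\bigcap_k{\rm Dom}\,D^k$.

\subsection{Complex powers and the zeta function}
Let $D\in\Psi^1$ be formally self-adjoint and transversally elliptic. Put $\Lambda=(1+D^2)^{1/2}$. If $D$ has a bounded inverse, everything below also holds with $\Lambda=|D|$.

The operator $\Lambda$ need not be pseudodifferential. As in \cite{K,Hu}, we compare it with an elliptic operator. Choose $Q\in\Psi^1$ which is elliptic wherever $D$ is not, and whose microsupport is disjoint from $N^*\F$. Put
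$$W=Q^*Q,\qquad A=(\Lambda^2+W)^{1/2}.$$
The operator $\Lambda^2+W\in\Psi^2$ is elliptic and positive definite, so $A\in\Psi^1$ by \cite{Se}.

Let $\mathcal N$ be the set of operators $S$ in $\Hi^\infty$ such that $\Lambda^jS\Lambda^k$ extends to a trace class operator for all $j,k\ge0$. It is an involutive algebra containing the smoothing operators.

\begin{proposition}\label{powers}
For $K\in\Psi^m_\F$ and any $s$, the operators
$$S_K(z)=K(\Lambda^{-z}-A^{-z}),$$
defined on $\Hi^\infty$, extend to a tame entire family of bounded operators $L^2\to H^s$. For integer $z$ they belong to $\mathcal N$.
\end{proposition}

\begin{proof}
Let $\lambda$ run over a contour formed by two rays $\arg\lambda=\pm\varepsilon$ and a small arc, which separates $0$ from the spectra of $\Lambda^2$ and $A^2$. By the spectral theorem, $(A^2-\lambda)^{-1}:H^s\to H^{s+2}$ is bounded uniformly in $\lambda$, for each $s$.

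We claim that $K(A^2-\lambda)^{-1}W:L^2\to H^s$ is also uniformly bounded. Choose $\chi_0,\chi_1,\ldots\in\Psi^0$ with scalar principal symbols and with microsupports disjoint from that of $W$. Arrange that $\chi_0=1$ microlocally near $N^*\F$, and that $\chi_{j+1}=1$ microlocally near the microsupport of $\chi_j$. For $w=(A^2-\lambda)^{-1}Wf$ we have $\|w\|_{L^2}\le C\|f\|_{L^2}$ and
$$(A^2-\lambda)\chi_jw=\chi_jWf+[A^2,\chi_j]w.$$
The commutator has order one, so
$$\|\chi_jw\|_{H^{s+1}}\le C(\|\chi_{j+1}w\|_{H^s}+\|f\|_{L^2}).$$
By iteration, $\|\chi_0w\|_{H^s}\le C_s\|f\|_{L^2}$ for all $s$. The operator $K(1-\chi_0)$ is smoothing by Proposition~\ref{calculus}(3), and the claim follows.

For $\re z>0$, the resolvent identity gives
$$S_K(z)=\frac i{2\pi}\int\lambda^{-z/2}\,K(A^2-\lambda)^{-1}W(\Lambda^2-\lambda)^{-1}\,d\lambda.$$
The last factor has norm $O(|\lambda|^{-1})$ in $L^2$, and $\varepsilon$ is arbitrary. So $S_K(z):L^2\to H^s$ is holomorphic and tame in this half-plane. The identity
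$$S_K(z)=S_{K\Lambda^2}(z+2)-KWA^{-z-2}$$
continues it to $\mathbb C$, because $K\Lambda^2\in\Psi_\F^{m+2}$ and $KW$ is smoothing.

Finally, $S_K(z)\Lambda^2=S_K(z-2)+KA^{-z}W$. For integer $z$ the last term is smoothing. Hence $S_K(z)\Lambda^{2k}$ maps $L^2$ to $C^\infty$ for every $k$, and $S_K(z)\in\mathcal N$.
\end{proof}

Since $\tr(K\Lambda^{-z})=\tr(KA^{-z})+\tr S_K(z)$, Propositions~\ref{trace} and~\ref{powers} give the following theorem. It requires no invariance of $D$.

\begin{theorem}\label{zeta}
Let $K\in\Psi^m_\F$, $m\in\mathbb Z$. Then $K\Lambda^{-z}$ is of trace class for $\re z>m+q$. Its trace has a tame meromorphic continuation to $\mathbb C$, whose poles are simple and lie at integers not exceeding $m+q$.
\end{theorem}

\section{Spectral triples of singular Riemannian foliations}
\subsection{Proof of the main theorems}\label{main}
A {\bf spectral triple} consists of an involutive algebra $\A$ of bounded operators in a Hilbert space $\Hi$ and a self-adjoint operator $D$, such that $[D,a]$ is bounded and $a(D-i)^{-1}$ is compact for all $a\in\A$.

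Put $\delta=[\Lambda,\cdot]$. The triple is {\bf regular} if $\A$ and $[D,\A]$ lie in the domains of all powers of $\delta$. Using $|D|$ in place of $\Lambda$ gives the same condition, since $|D|-\Lambda$ is bounded and commutes with $\Lambda$. Let $\mathcal B$ be the algebra generated by all $\delta^k(a)$ and $\delta^k([D,a])$, $k\ge0$, and put $\zeta_b(z)=\tr(b\Lambda^{-z})$ for $b\in\mathcal B$.

The triple has {\bf discrete dimension spectrum} if all $\zeta_b$ continue holomorphically to the complement of a discrete set, with $\Gamma(z)\zeta_b(z)$ rapidly decreasing on vertical lines in $\re z>0$. The least such set is ${\rm Sd}$. It is {\bf simple} if the only singularities are simple poles \cite{CM,K}.

\begin{proof}[Proof of Theorem~\ref{triple}]
By Section~\ref{basic}, $C^\infty(M,E)$ is a core for the self-adjoint operator $D$. An element $a\in\A$ preserves this core, and $[D,a]$ is bounded by Proposition~\ref{commutator}. Further,
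$$a(D-i)^{-1}=\big(aA^{-1}+S_a(1)\big)\,\Lambda(D-i)^{-1}.$$
The last factor is bounded, $S_a(1)$ is of trace class, and Proposition~\ref{summable} applies to $aA^{-1}\in\Psi^{-1}_\F$.
\end{proof}

\begin{lemma}\label{symbolA}
Under the hypotheses of Theorem~\ref{dim}, the transversal principal symbol of $A$ is scalar and holonomy invariant.
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $\J$. Symbols which vanish near $N^*\F$ lie in $\J$, so $\sigma(A)^2\equiv\sigma(D)^2$. Define a scalar symbol $f>0$ by $f^2=\Tr\sigma(A)^2/{\rm rk}\,E$. The ideal $\J$ is stable under the matrix trace, so $\sigma(A)^2\equiv f^2$. Hence
$$\sigma(A)-f=(\sigma(A)^2-f^2)(\sigma(A)+f)^{-1}\equiv0.$$
Commutation with $\tX_i$ induces a derivation $\mathcal L_i$ of the algebra of symbols, and conjugation by $\gamma\in\mathcal G$ induces an automorphism $\gamma^*$. Both preserve $\J$ and the scalar symbols. Since $f^2\equiv\sigma(D)^2$, we get $2f\mathcal L_if\equiv0$ and $(\gamma^*f+f)(\gamma^*f-f)\equiv0$. Thus $\mathcal L_if\equiv0$ and $\gamma^*f\equiv f$.
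\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
Let $K\in\Psi^0_\F$. The operator $K\Lambda^{-2j}=KA^{-2j}+S_K(2j)$ maps $L^2$ to $H^{2j}$, so $\Lambda^{2j}K\Lambda^{-2j}$ is bounded for $j\ge0$. Applying this to $K^*$ and taking adjoints, we see that $\Lambda^{-2j}K\Lambda^{2j}$ is bounded too. Hence $K$ preserves $\Hi^\infty$, and $K\mathcal N+\mathcal NK\subset\mathcal N$. So $\Psi^0_\F+\mathcal N$ is an algebra of bounded operators. It contains $\A$ and $[D,\A]$.

This algebra is stable under $\delta$. Indeed, $\delta(\mathcal N)\subset\mathcal N$ and
$$\delta(K)=[A,K]+S_{K^*}(-1)^*-S_K(-1),$$
where $[A,K]\in\Psi^0_\F$ by Lemma~\ref{symbolA} and Proposition~\ref{commutator}. Thus the triple is regular and $\mathcal B\subset\Psi^0_\F+\mathcal N$. For $S\in\mathcal N$, the function $\tr(S\Lambda^{-z})$ is entire and bounded in vertical strips. By Theorem~\ref{zeta}, every $\zeta_b$ is therefore tame and meromorphic, with at most simple poles in $\{q,q-1,\dots\}$. Tameness and Stirling's formula give the decay of $\Gamma(z)\zeta_b(z)$.

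It remains to show that $q$ is a pole. Take $x_0$ on a leaf of dimension $\kappa$, so that $p=\kappa$ and $\g=0$. Let $a=\int e^{u\cdot\tX}k(u)\,du$, where $k\ge0$ has small support and $k(0,x_0)>0$. In the proof of Proposition~\ref{trace} the phase is now $\langle\tau,\theta\rangle$. So $I(\alpha;h)=O(h^\kappa)$, and the coefficient of $h^\kappa$ is the integral of $\alpha$ over $\{\tau=\theta=0\}$ against a positive density. Only $j=0$ contributes to the residue of (\ref{mellin}) at $z=q$. That residue is the integral of $k\rho\Tr(T\sigma(A)^{-q})$ against a positive density. Since $T$ is close to the identity, its real part is positive.
\end{proof}

Theorem~\ref{heat} follows from a more general statement.

\begin{proposition}\label{heat1}
Let $a\in\A$, let $Q$ be a differential operator of order $m$, and let $L$ be as in Theorem~\ref{heat}. Then
$$\tr(aQe^{-tL})\sim\sum_{j\ge0}c_j\,t^{(j-m-q)/\mu},\qquad t\to0+.$$
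\end{proposition}

\begin{proof}
Adding a constant to $L$ does not affect the form of the expansion, so we may assume that $L$ is positive definite. For large $c$,
$$\tr(aQe^{-tL})=\frac1{2\pi i}\int_{\re s=c}t^{-s}\,\Gamma(s)\tr(aQL^{-s})\,ds.$$
Apply Proposition~\ref{trace} to $K=aQ$ and $A=L^{1/\mu}$. By part (1), $\tr(aQL^{-s})$ is tame and has at most simple poles, at the points $(m+q-j)/\mu$. By part (2) it is regular at $s=0,-1,-2,\dots$, where $\Gamma$ has its poles. So all poles of the integrand are simple. Moving the contour to the left gives the expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heat}]
If $q=0$, then $\Pi$ is a smoothing operator of finite rank and the trace is smooth in $t\ge0$. Otherwise let the $\tX_i$ be given by a basis of the Lie algebra of $G$, and let $\mathcal G$ be the image of $G$. Condition (\ref{srf}) holds with $\omega_{ij}=0$. The projection $\Pi$ is the integral of the action against a multiple of a character. A partition of unity on $G$ shows that $\Pi\in\A$, and Proposition~\ref{heat1} applies.
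\end{proof}

\subsection{Geometric examples}\label{examples}
\emph{The signature operator.} Let $\F$ be any singular Riemannian foliation, and let $E$ be the complexification of $\Lambda^*T^*M$. With the forms $\omega_{ij}$ of (\ref{srf}), put
$$\tX_i=\mathcal L_{X_i}-\sum_j\omega_{ij}\wedge\iota_{X_j}.$$
For a real one-form $\xi$, (\ref{srf}) gives
$$X_i|\xi|^2=2\langle\mathcal L_{X_i}\xi,\xi\rangle-2\sum_j\langle\omega_{ij},\xi\rangle\,\xi(X_j)=2\langle\tX_i\xi,\xi\rangle.$$
So the derivation $\tX_i$ preserves the metric of $E$, and $[\tX_i,c(\xi)]=c(\tX_i\xi)$, where $c$ is Clifford multiplication. For $D=d+d^*$ and a function $f$,
$$[[\tX_i,D],f]=c(\tX_i\,df-d(X_if))=-\sum_j(X_jf)\,c(\omega_{ij}).$$
Hence $\sigma([\tX_i,D])\in\J$. Since $\sigma(D)^2=|\xi|^2$, Theorems~\ref{triple} and~\ref{dim} apply.

\smallskip
\emph{Lie group actions.} Let a Lie group $G$, not necessarily compact or connected, act isometrically on $M$ and $E$. Choose $\tX_i$ and $\mathcal G$ as in the proof of Theorem~\ref{heat}. Then $\A$ is the image of the convolution algebra $C_c^\infty(G\times M)$. Every $G$-invariant principal symbol is holonomy invariant.

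\smallskip
\emph{Regular foliations.} In the setting of \cite{K}, $E$ is holonomy equivariant, and we take the lifts given by its flat leafwise connection. The words define submersions from $B^l\times M$ to the holonomy groupoid $G_\F$ whose images cover it. So $\A$ is the image of $C_c^\infty(G_\F)$. By Taylor's formula, $\J$ consists of the symbols vanishing on $N^*\F$. Thus Definition~\ref{transv} agrees with the definitions of \cite{K}.

The foliation is not assumed to be Riemannian in \cite{K}, but this follows from the existence of $D$. The bounded sets $\{\xi\in N_x^*\F:\Tr\sigma(D)(\xi)^2\le1\}$ are holonomy invariant. The mean value of $\xi(w)^2$ over such a set is a holonomy invariant positive quadratic form in $w\in T_xM/T_x\F$ (the Binet--Legendre construction, cf.\ \cite{MT}). Any bundle-like metric inducing it satisfies (\ref{srf}). So our theorems contain those of \cite{K}.

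\subsection{Concluding remarks}\label{remarks}
1. Consider the circle foliated by points, with $D=(1-d^2/dx^2)^{1/2}$. The function $\tr|D|^{-z}=\sum_{k\in\mathbb Z}(1+k^2)^{-z/2}$ has poles at $1,-1,-3,\dots$, by the binomial expansion. So negative integers do occur in Theorem~\ref{dim}.

\smallskip\noindent
2. The second part of \cite[Conjecture 2.5]{R} predicts that $c_j=0$ for odd $j$, for the Laplacian on invariant functions, if the action preserves an orientation. This part is false as stated. For $SO(3)$ acting on $S^3$ with two fixed points, the invariant heat trace is
$$\sum_{l\ge0}e^{-tl(l+2)}=\tfrac12e^t\big(\sqrt{\pi/t}-1\big)+O(t^\infty).$$

\smallskip\noindent
3. Molino's condition is that a geodesic orthogonal to one leaf be orthogonal to every leaf it meets. It implies that the restriction of $|\xi|$ to $N^*\F$ is invariant under leafwise flows. One might therefore hope that $\Delta^{1/2}$ always gives a spectral triple. The following partial converse to Theorem~\ref{triple} shows that the leaves must then be, generically, the orbits of linear vector fields, as they are in Proposition~\ref{normal}.

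In Fermi coordinates at $x_0$, put $m_s(t,v)=(t,sv)$ and $X_i^s=m_s^*X_i$. These fields extend smoothly to $s=0$, and $X_i^0$ is the linearization of $X_i$. Lemma~\ref{words} and the definition of $\A$ do not use (\ref{srf}).

\begin{proposition}
Let $\F$ be a singular foliation satisfying Molino's condition, and let $E$ be the trivial line bundle with $\tX_i=X_i$. Suppose that $[\Delta^{1/2},a]$ is bounded for all $a\in\A$, where $\Delta$ is the Laplace--Beltrami operator. Then the $X_i^0$ span the tangent spaces of the leaves on a dense subset of a neighbourhood of $x_0$.
\end{proposition}

\begin{proof}
By the homothety lemma \cite[Lemma 6.2]{Mo}, $m_s$ maps plaques to plaques. So the $X_i^s$ span the tangent spaces of the leaves for $s>0$, and the $X_i^0$ are tangent to the leaves. The $X_i^0$ generate an involutive module. If the assertion fails, the Frobenius theorem gives an open set $O\subset\{v\ne0\}$ near $x_0$ and a real function $\varphi$ on $O$ such that $X_i^0\varphi=0$ and $d\varphi$ is nowhere in $N^*\F$.

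Take nonzero functions $\psi_0\ge0$ in $C_c^\infty(O)$ and $k\ge0$ in $C_c^\infty(B)$, the latter supported close to $0$. Put $a_s=\int k(u)e^{u\cdot X^s}du$ and $a=a_1$. Near $x_0$, $a$ commutes with functions of $r=|v|$. For smooth $\psi$ supported near $x_0$ and away from $r=0$,
$$e^{-i\lambda r}\Delta^{1/2}e^{i\lambda r}\psi=\lambda\psi-i(\partial_r+\tfrac12{\rm div}\,\partial_r)\psi+O(\lambda^{-1}),\qquad\lambda\to+\infty.$$
Also ${\rm div}\,\partial_r=(\dim V-1)/r+O(1)$. Letting $\lambda\to\infty$ in the commutator, we obtain $\|[\partial_r,a]\psi\|\le C\|\psi\|$, and so $\|[\mathcal E,a]\psi\|\le C\|r\psi\|$. Since $s\partial_sa_s=m_s^*[\mathcal E,a](m_s^*)^{-1}$, it follows that
$$\|(a_s-a_0)\psi\|\le Cs\|\psi\|,\qquad\psi\in C_c^\infty(O).$$
Take $\psi=e^{i\lambda\varphi}\psi_0$. Then $\|a_0\psi\|=\|a_0\psi_0\|>0$. For fixed $s>0$, Lemma~\ref{words} and integration by parts in $u$ show that $a_s\psi\to0$ as $\lambda\to\infty$. This is a contradiction when $s$ is small.
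\end{proof}

For example, suspend the octonionic Hopf fibration of $S^{15}$ to a singular foliation of $S^{16}$. No nonzero linear vector field on $\R^{16}$ is tangent to the Hopf fibres \cite{GWZ}. Finitely generated involutive modules with these leaves exist \cite[Theorem E]{MSS}, but $\Delta^{1/2}$ gives a spectral triple for none of them.

\smallskip\noindent
4. We have used (\ref{srf}) only through Proposition~\ref{normal} and in the first example. In the regular case it follows from the existence of $D$. We do not know whether, for a singular foliation and a pseudodifferential operator $D$ as in Definition~\ref{transv}, the conclusion of Theorem~\ref{dim} holds without it.

\end{document}
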